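\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\bn}{\boldsymbol n}
\newcommand{\be}{\boldsymbol e}
\newcommand{\g}{\mathfrak g}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title[Sharp quantum modularity]{Sharp quantum modularity of higher rank false theta functions: weights, groups, and quasimodularity}
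\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bringmann, Kaszian, and Milas wrote the false theta function of $\fsl_3$ as a sum of two depth two quantum modular forms. We prove the sharp form of this theorem for every $\fsl_n$, $n\ge3$, and every $p\ge2$. We find exactly which weights are needed, the answer being governed by Tur\'an numbers, and we find the largest possible group. Already for $\fsl_3$ this group is larger than the known one. In types $D$ and $E$ we determine the top weight for all $p$, and all weights once $p$ is at least the Coxeter number. We also show that the literal extension of the theorem, with depth equal to the rank, fails in every rank at least three, except for $\fsl_4$ with $p=2$. Quasimodular summands are unavoidable.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

The subject of this paper is the family of false theta functions that occur in the characters of the vertex algebras $W^0(p)_Q$. We ask how economically they can be built from higher depth quantum modular forms.

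In rank one the answer is simple. With $q:=e(\tau):=e^{2\pi i\tau}$, the function in question is
\[
\sum_{n\equiv p-1\ (\mathrm{mod}\ 2p)}\operatorname{sgn}(n)\,q^{\frac{n^2}{4p}} .
\]
Its limits at rational $\tau$ form a single quantum modular form of weight $\frac12$, in the sense of Zagier \cite{Za}; see \cite{BM1}.

Now let $\g$ be a simply-laced simple Lie algebra of rank $r$. Write $\Phi$ for its roots (with $(\alpha,\alpha)=2$), $Q\subset P$ for its root and weight lattices, $W$ for its Weyl group, $\rho$ for its Weyl vector, and $h$ for its Coxeter number. For an integer $p\geq2$, the numerator of the character formula for $W^0(p)_Q$ is \cite{BM2,CM,FT}
\begin{equation}\label{F}
F(\tau):=\sum_{\lambda\in P^+\cap Q}\dim L(\lambda)_0\sum_{w\in W}\det(w)\,q^{\frac p2\left|\lambda+\rho-\frac{w\rho}{p}\right|^2},
\end{equation}
where $L(\lambda)_0$ is the zero weight space of the irreducible module of highest weight $\lambda$. We use the same letter for a $q$-series and for its limits on $\Q$.

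For $\g=\fsl_3$, Bringmann, Kaszian, and Milas \cite[Theorems 1.1 and 7.3]{BKM1} decomposed $F$ into two depth two quantum modular forms on $\Q$. The weights are one and two, and the group consists of the $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\Z)$ with $12p\mid c$, $4p\mid b$, and $d\equiv\pm1\pmod{2p}$. A vector-valued version followed in \cite{BKM2}. Modular completions were constructed in \cite{BN,BKMN1} and, in all ranks, in \cite{BKMN2}, where it is noted that they give quantum modularity whenever the limits are finite. Murakami \cite{Mu} proved transformation formulas for arbitrary false theta functions. That the depth should be bounded by the rank is also the theme of \cite[Conjecture 1.1]{CCPS}.

These results provide transformation laws. Our concern is which weights are really present and how large the group can be. For $\fsl_3$ we obtain the following (see Definition \ref{def} for the terminology).

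\begin{theorem}\label{T1}
Let $\g=\fsl_3$. For $p\ge4$, $F$ is the sum of two depth two quantum modular forms on $\Q$, of weights one and two, for the group
\[
\{\gamma\in\Gamma_0(3p):a\equiv\pm1\ (\mathrm{mod}\ p)\}.
\]
For $p=3$ the same holds with $\Gamma_0(3)$. For $p=2$, $F$ is itself a depth two quantum modular form of weight one for $\Gamma_0(3)$. Every decomposition of $F$ into depth two forms involves the stated weights. With one summand for each weight, the stated groups are the largest possible.
\end{theorem}

In higher rank we need quantum \emph{quasimodular} forms. Their transformation law contains powers of $\frac c{c\tau+d}$, as does that of the derivative of a modular form. Let $\cQ^D$ be the span of all such forms of depth at most $D$, with real-analytic coefficients. If $\mu_1,\dots,\mu_r$ are the exponents of $\g$, set
\begin{equation}\label{m}
m:=\#\{\alpha\in\Phi^+:p\nmid(\alpha,\rho)\}-r=\sum_{i=1}^r\left(\mu_i-\left\lfloor\frac{\mu_i}p\right\rfloor-1\right).
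\end{equation}
For $\fsl_n$, $m+r$ is the number of edges of the $p$-partite Tur\'an graph on $n$ vertices.

\begin{theorem}\label{T2}
We have $F=F_0+\dots+F_m$, where $F_j$ is a quantum quasimodular form on $\Q$ of depth $r$ and weight $\frac r2+j$ for a congruence subgroup. The decomposition of $F$ by weights is unique modulo $\cQ^{r-1}$. Hence, with $\cJ:=\{j:F_j\notin\cQ^{r-1}\}$, every decomposition into forms of depth $r$ involves all the weights $\frac r2+j$, $j\in\cJ$, and the least number of summands is $|\cJ|$. Moreover:
\begin{enumerate}
\item We always have $m\in\cJ$.
\item Let $\g=\fsl_n$. If $p=2$ and $n$ is odd, then $\cJ=\{0,2,\dots,m\}$. Otherwise $\cJ=\{0,1,\dots,m\}$.
\item If $p\ge h$, then $\cJ=\{0,1,\dots,|\Phi^+|-r\}$.
\item $F$ is a finite sum of quantum \emph{modular} forms of depth $r$ if and only if $\g\in\{\fsl_2,\fsl_3\}$ or $(\g,p)=(\fsl_4,2)$.
\end{enumerate}
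\end{theorem}

For instance, $E_8$ with $p\ge30$ requires exactly $113$ summands, of weights $4,5,\dots,116$.

To describe the groups, put $\Gamma_{n,p}:=\Gamma_0(n)$ if $(n,p)\in\{(3,2),(3,3)\}$, or if $p=2$ and $n$ is even. In all other cases put
\[
\Gamma_{n,p}:=\left\{\gamma\in\Gamma_0(np):\ a=\pm1+\ell p\text{ with }\ell\in\Z\text{ and }(n-1)\left(\tfrac c{np}+(p-1)\ell\right)\text{ even}\right\}.
\]

\begin{theorem}\label{T3}
Let $\g=\fsl_n$, $n\ge3$, and let $\Gamma\subset\SL_2(\Z)$ have finite index. Then $F$ is a sum of $|\cJ|$ quantum quasimodular forms of depth $n-1$ for $\Gamma$ if and only if $\Gamma\subset\Gamma_{n,p}$.
\end{theorem}

The main content lies in the optimality statements. In them the competing summands are arbitrary functions on $\Q$; they need not come from $q$-series.

Section 2 fixes notation. In Section 3 we prove a transformation law of the kind found in \cite{BKMN2,Mu}, in a shape that displays its lower depth terms, and in Section 4 we decompose $F$. Section 5 shows that certain sums of iterated residues obstruct membership in $\cQ^{r-1}$. These sums are evaluated in Sections 6 and 7, which complete the proofs. Section 8 records what remains open.

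\section{Preliminaries}

\subsection{Higher depth quantum modular and quasimodular forms}
Let $\mathcal F$ be the ring of functions $\Q\to\C$, two being identified if they agree outside a finite set. Let $\cO\subset\mathcal F$ be the ring of functions that are real-analytic on the complement of a finite subset of $\R$. For $\gamma\in\SL_2(\Z)$ write $J:=cx+d$. By $J^k\in\cO$ we mean the boundary value of a branch that is holomorphic in the lower half-plane, with $\arg J\in\{0,-\pi\}$ if $c>0$. We extend the action $f\mapsto f\circ\gamma$ to the polynomial ring $\mathcal F[X]$ by
\[
X\circ\gamma:=J^2X-cJ .
\]
This is how $\frac1{\tau-\overline\tau}$ transforms, so what follows imitates the usual description of quasimodular forms \cite{KZ}.

\begin{definition}\label{def}
Put $\cQ^{-1}:=0$ and $\cQ^0:=\cO$. Let $D\ge1$, $k\in\frac12\Z$, and let $\Gamma$ have finite index in $\SL_2(\Z)$. Suppose that $G^*\in\mathcal F[X]$ satisfies
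\begin{equation}\label{cov}
G^*\circ\gamma\equiv\chi(\gamma)J^kG^*\pmod{\cQ^{D-1}[X]}\qquad(\gamma\in\Gamma)
\end{equation}
with constants $\chi(\gamma)\in\C^\times$. Then its constant term $G$ is a \emph{quantum quasimodular form of depth $D$ and weight $k$} for $\Gamma$. It is a \emph{quantum modular form} if one can take $G^*=G$. The $\cO$-span of all quantum quasimodular forms of depth $D$, for all $k$ and $\Gamma$, is $\cQ^D$.
\end{definition}

Thus depth $D$ means depth at most $D$. Compared with \cite{BKM1}, we ask for analyticity outside a finite set, and we let the lower depth terms be quasimodular and belong to smaller groups. In Theorem \ref{T1} these terms are ordinary quantum modular forms of weight $\frac12$.

By induction, $\cQ^D$ is stable under $\SL_2(\Z)$. The derivative $\partial_X^lG^*$ satisfies \eqref{cov} with weight $k-2l$, and by Taylor's formula
\begin{equation}\label{taylor}
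G=\sum_{l\ge0}\frac{(-X)^l}{l!}\,\partial_X^lG^* .
\end{equation}

\subsection{Theta functions}
Let $V$ be a Euclidean space of dimension $r$ with a rational structure $V_\Q$ on which the inner product is rational. We extend the inner product bilinearly to $V_\C$ and write $\xi^2:=(\xi,\xi)$. Let $\mathcal S(V)$ consist of the functions on $V$ that are supported on a lattice in $V_\Q$ and periodic under a sublattice of finite index. For $\psi\in\mathcal S(V)$ define $\widehat\psi\in\mathcal S(V)$ by $\sum\psi(\bn)\delta_{\bn}=\sum\widehat\psi(y)e((\cdot,y))$. For $x\in\Q$ and $c>0$ put
\[
\psi_x(\bn):=e\left(\tfrac{x\bn^2}2\right)\psi(\bn),\qquad
\psi^\gamma(\bn):=(-ic)^{\frac r2}e\left(\tfrac{d\bn^2}{2c}\right)\widehat{\psi_{a/c}}\left(\tfrac{\bn}c\right).
\]
By Poisson summation, $\psi\mapsto\psi^\gamma$ is the action of $\gamma$ on the Jacobi theta function $\sum\psi(\bn)q^{\bn^2/2}e((\bn,z))$. We use two cases of the classical transformation law \cite[Section 2]{Sh}, in which $M$ is sufficiently divisible. First,
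\begin{equation}\label{weil1}
\psi^\gamma=\epsilon^r\psi,\qquad \epsilon:=\left(\tfrac cd\right)\qquad(\gamma\in\Gamma(M)).
\end{equation}
Second, let $\psi$ be a function on $L^*/L$ for an even lattice $L$, and let $M\mid b$. The law for $\Gamma_0(M)$, conjugated by $\tau\mapsto-\frac1\tau$, reads
\begin{equation}\label{weil2}
\widehat{\psi^\gamma}(y)=\epsilon'\,e\left(-\tfrac{acy^2}2\right)\widehat\psi(ay)\qquad(y\in L^*),
\end{equation}
where $|\epsilon'|=1$ and $\epsilon'$ does not depend on $\psi$.

\subsection{Residues}
We use a form of the Jeffrey--Kirwan residue; see \cite{BV}. Let $\cM(V)$ be the space of germs at $0\in V_\C$ that are quotients of a holomorphic germ by a product of rational linear forms. Let $\cM_0(V)$ be spanned by the quotients whose linear forms do not span. By partial fractions, $\cM/\cM_0$ is spanned by the \emph{pure fractions} $\varphi(\nu)=\prod_i(\beta_i,\nu)^{-m_i}$, where $\beta_1,\dots,\beta_r$ is a basis and $m_i\geq1$.

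For homogeneous $\varphi$ and generic $v,y\in V$, let $[\varphi]_{v,y}(w)$ be the polynomial that agrees near $y$ with the distribution $w\mapsto\int_V\varphi(\nu+i0v)e(-(w,\nu))d\nu$. It is zero for $\varphi\in\cM_0$, because the distribution is then supported on hyperplanes. For a pure fraction, with $y=\sum y_i\beta_i$, $w=\sum w_i\beta_i$, and $\varepsilon_i:=\operatorname{sgn}(\beta_i,v)$, we have
\begin{equation}\label{pure}
[\varphi]_{v,y}(w)=\frac1{|\det(\beta_i)|}\prod_i\varepsilon_i\mathbf 1_{\varepsilon_iy_i>0}\frac{(-2\pi i)^{m_i}w_i^{m_i-1}}{(m_i-1)!}.
\end{equation}
We extend the bracket to $\cM$ by summing over homogeneous components. If $\varphi$ has degree $-r-j$, then $[\varphi]_{v,y}$ is homogeneous of degree $j$. Furthermore
\begin{equation}\label{br}
[\varphi\, e(-(w,\cdot))]_{v,y}(0)=[\varphi]_{v,y}(w),\qquad[\varphi]_{-v,-y}=(-1)^r[\varphi]_{v,y}.
\end{equation}

The symbol $\E$ denotes the average over independent standard Gaussian vectors $v,o\in V$, and $0o$ stands for $\delta o$ with $\delta>0$ sufficiently small. Everything we average takes only finitely many values.

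\subsection{False theta functions}
Let $\cR(V)$ consist of the functions
\[
R(\xi)=\frac{A(\xi)}{\prod_i\left(1-e((\beta_i,\xi))\right)^{m_i}},
\]
where $0\ne\beta_i\in V_\Q$ and $A$ is a trigonometric polynomial with frequencies in $V_\Q$. One may replace any $\beta_i$ by a nonzero integer multiple.

The space $\cR(V)$ is spanned by fractions with linearly independent $\beta_i$. Indeed, after rescaling, a linear relation expresses some $\beta_l$ as a sum of earlier $\beta_i$. Then $1-e((\beta_l,\xi))$ lies in the ideal generated by the corresponding factors, and this lets us lower $(m_1,m_2,\dots)$ lexicographically.

For generic $v$, expand $R=\sum c_v(\bn)e((\bn,\xi))$ on $V+iv$ and put $\Theta_R(\tau):=\E\sum c_v(\bn)q^{\bn^2/2}$. For $\operatorname{Re}(t)>0$ we have
\begin{equation}\label{gauss}
\Theta_R(it)=t^{-\frac r2}\,\E\int_{V+iv}R(\xi)e^{-\frac{\pi\xi^2}t}d\xi .
\end{equation}
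For $x\in\Q$, write $e(x\bn^2/2)$ as a finite sum $\sum g(z)e((\bn,z))$ on a lattice containing all frequencies. Then $\Theta_R(x+\tau)=\Theta_{R_x}(\tau)$, where $R_x(\xi):=\sum g(z)R(\xi+z)$.

Let $N\subset V$ be a rational subspace and $U:=N^\perp$. For $y\in N$ and generic $u\in U_\C$, Taylor expansion in $\nu\in N_\C$ and periodicity in $y$ give a finite sum
\begin{equation}\label{data}
R(-y+u+\nu)\equiv\sum_i\widehat{\psi_i}(y)\,\varphi_i(\nu)\,R_i(u)\pmod{\cM_0(N)}.
\end{equation}
Here $\psi_i\in\mathcal S(N)$, $R_i\in\cR(U)$, and $\varphi_i$ is homogeneous with denominator $\prod_{\beta_l\in N}(\beta_l,\nu)^{m_l}$. We call these the \emph{polar data along $N$}, and the \emph{top data} if $N=V$. They vanish unless $N$ is spanned by some of the $\beta_l$. If the lattice above is chosen to split along $N\oplus U$, then $g$ factors. Hence the polar data of $R_x$ are $((\psi_i)_x,\varphi_i,(R_i)_x)$.

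\begin{lemma}\label{Rphi}
For homogeneous $\varphi\in\cM(V)$ and $\psi\in\mathcal S(V)$, there is a function $R[\varphi,\psi]\in\cR(V)$ with coefficients $c_v(\bn)=\psi(\bn)\,\E_o[\varphi]_{v,\bn+0o}(\bn)$. It has the following properties.
\begin{enumerate}
\item Its top data are $\widehat\psi(y)\varphi(\nu)$.
\item If $\varphi$ has denominator $\prod(\beta_i,\nu)$, then $R[\varphi,\psi]$ has denominator $\prod(1-e(M(\beta_i,\xi)))$ for some $M$.
\item If $R$ has top data $\sum\widehat{\psi_i}\varphi_i$, then the coefficients of $R-\sum R[\varphi_i,\psi_i]$ are supported on finitely many affine hyperplanes.
\end{enumerate}
\end{lemma}

\begin{proof}
For existence and (1) we may assume that $\varphi$ is pure and that $\psi$ is the indicator function of a coset of $\bigoplus\Z\beta_i$. For fixed $o$, \eqref{pure} shows that the coefficients are products of functions $\varepsilon\mathbf 1_{\varepsilon(n+0o)>0}\,n^{l}$ on cosets of $\Z$. For $\varepsilon=\pm1$ these are the two expansions of the same function $(\frac{\partial_w}{2\pi i})^l\frac{e(n_0w)}{1-e(w)}$, where $n_0$ is the least element of the coset with $n_0+0o>0$. Its principal parts give (1).

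Modulo fractions whose $\beta_i$ do not span, products of these one-variable functions span $\cR(V)$. Since $R[\varphi,\psi]$ is bilinear and vanishes for $\varphi\in\cM_0$, (3) follows from (1).

For (2), choose $M$ such that all $M\beta_i$ are periods of $\psi$. The function $\varphi(\nu)\prod(1-e(M(\beta_i,\nu)))$ is entire of exponential type, so its Fourier transform has compact support. Therefore $R[\varphi,\psi]\prod(1-e(M(\beta_i,\xi)))$ has only finitely many nonzero coefficients.
\end{proof}

We write $\theta[\varphi,\psi]:=\Theta_{R[\varphi,\psi]}$. We call $(\varphi,\psi)$ an \emph{admissible pair of rank $r$ and weight $\frac r2+j$} if $\varphi$ has degree $-r-j$ and denominator $\prod_{\alpha\in\Psi^+}(\alpha,\nu)$, for a reduced root system $\Psi\subset V_\Q$. Similarly, $R$ is \emph{admissible} if it has denominator $\prod_{\alpha\in\Psi^+}(1-e(M(\alpha,\xi)))$. Admissible pairs give admissible functions by Lemma \ref{Rphi}(2). Conversely, the pairs $(\varphi_i,\psi_i)$ in the polar data of an admissible function are admissible.

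\begin{lemma}\label{limit}
If $R$ is admissible, then $\Theta_R$ has a finite non-tangential limit at every $x\in\Q$.
\end{lemma}

\begin{proof}
As $R_x$ is admissible, we may take $x=0$. Averaging $R$ over the Weyl group of $\Psi$ does not change $\Theta_R$, so let $R$ be invariant. Then $R(\xi)\prod_{\Psi^+}(\alpha,\xi)$ is anti-invariant and holomorphic at $0$, so it vanishes on every mirror. Thus $R$ is holomorphic at $0$. The periodic distribution $R(\xi+i0v)$ is smooth near $0$, so \eqref{gauss} tends to $R(0)$.
\end{proof}

\section{Modular transformations}

We begin by rotating the contour in \eqref{gauss}. Subscripts $N$ and $U$ denote orthogonal projections.

\begin{lemma}\label{contour}
Let $R\in\cR(V)$, $t>0$, and $G(\xi):=R(\xi)e^{-\pi\xi^2/t}$. For generic $v,o$, small $\vartheta>0$, and either sign,
\[
\int_{V+iv}G\,d\xi=\sum_N\sum_{y\in N}\int_{o_U+e^{\pm i\vartheta}U}\big[G(-y+u+\cdot)\big]_{v_N,\pm(y+o_N)}(0)\,du .
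\]
\end{lemma}

\begin{proof}
Both sides are linear in $R$, so assume that the $\beta_i$ are independent and that $(\beta_i,v)>0$. Use the coordinates $w_i:=(\beta_i,\xi)$, together with orthonormal coordinates on their common kernel. In the latter $G$ is entire. We treat the upper sign; the lower one reverses all inequalities below.

The nonzero terms on the right belong to the flats $Y=-y+U=\{w_i=a_i\ (i\in S)\}$ with $a_i\in\Z$. Let $o_Y$ be the point of $Y$ nearest to $o$, so that $o-o_Y=y+o_N$. By \eqref{pure}, $Y$ contributes exactly when $o-o_Y$ lies in the open cone spanned by the $\beta_i$, $i\in S$. Its contribution is an integral over a small tube. It is obtained by applying $-2\pi i\Res_{w_i=a_i}$ for $i\in S$, and integrating along $(\beta_i,o_Y)+e^{i\vartheta}\R$ for $i\notin S$. In each of the latter variables we use
\[
\int_{w_0+e^{i\vartheta}\R}=\int_{\R+i0}-\sum_{a\in\Z,\ a<w_0}(-2\pi i)\Res_{w=a}.
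\]
For small $\vartheta$ the Gaussian decays on all intermediate contours, and all sums converge absolutely. The right-hand side becomes $\sum_ZC(Z)I(Z)$. Here $Z$ runs through the flats, and $I(Z)$ is the residue along $Z$ with the remaining variables on $\R+i0$. We have $C(V)=1$, so it remains to prove that $C(Z)=0$ for $Z\neq V$. This is a version of the combinatorial lemma of Langlands.

Let $S_0\ne\emptyset$ be the index set of $Z$, let $\beta_i^*$ be the basis dual to $(\beta_i)_{i\in S_0}$ in their span, and put $z:=o-o_Z$. The flat $Y\supset Z$ with index set $S\subset S_0$ contributes $(-1)^{|S_0\setminus S|}$ exactly when $z$ lies in the open cone spanned by $\beta_i$ ($i\in S$) and $\beta_i^*$ ($i\notin S$). These bases all have the same orientation. So $C(Z)$ is the degree of the proper piecewise linear map
\[
(x_i)_{i\in S_0}\longmapsto\sum\big(\max(x_i,0)\beta_i+\max(-x_i,0)\beta_i^*\big).
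\]
Let $\omega$ be the point of the convex hull of the $\beta_i$ nearest to $0$. Then $(\omega,\beta_i)>0$ and $(\omega,\beta_i^*)\ge0$. The image of the map therefore lies in a half-space, and the degree is zero.
\end{proof}

For $B\in\cR(U)$ and $c>0$, define the Mordell-type integral
\[
H_B^\gamma:=t^{-\frac{\dim U}2}\,\E\int_{0o+e^{\pm i\vartheta}U}B_{a/c}(u)e^{-\frac{\pi u^2}t}du,\qquad t:=\frac i{c(c\tau+d)} .
\]
Moving $\vartheta$ to $\frac\pi4$ continues it analytically across the real half-line $\pm(c\tau+d)>0$. Using the matching sign on each half-line, we get an element $H_B^\gamma\in\cO$.

\begin{proposition}\label{law}
Let $R$ be admissible. Let $(\psi_i,\varphi_i,R_i)$ run through its polar data along all subspaces $N$, and let $k_i$ be the weight of $(\varphi_i,\psi_i)$. For $c>0$ we have, in $\mathcal F$,
\[
\Theta_R\circ\gamma=\sum_iH_{R_i}^\gamma\,J^{k_i}\sum_{l\ge0}\frac1{l!}\left(\frac cJ\right)^l\theta\big[(\pi i\nu^2)^l\varphi_i,\psi_i^\gamma\big].
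\]
\end{proposition}

\begin{proof}
We have $\gamma\tau=\frac ac+it$. First let $t>0$, and apply \eqref{gauss} and Lemma \ref{contour} to $R_{a/c}$, with $o$ replaced by $0o$. This is legitimate uniformly in $y$, since $y$ runs through a lattice. The vectors $v_N,o_N,o_U$ are independent Gaussians. By \eqref{data} and \eqref{br}, the $i$-th term is therefore $H_{R_i}^\gamma$ times
\[
(\pm1)^{\dim N}t^{-\frac{\dim N}2}\sum_y\widehat{(\psi_i)_{a/c}}(y)\,e^{-\frac{\pi y^2}t}\,\E\Big[\varphi_ie^{-\frac{\pi\nu^2}t}\Big]_{v,y+0o}\left(\frac{iy}t\right).
\]
Put $\bn:=cy$. Then $\frac{iy}t=(c\tau+d)\bn$ and $e^{-\pi y^2/t}=e(\frac{d\bn^2}{2c})q^{\bn^2/2}$. Expand $e^{-\pi\nu^2/t}=e^{\pi ic(c\tau+d)\nu^2}$ and use homogeneity. This gives the stated formula with $(\pm1)^{\dim N}(c\tau+d)^{k_i}$ in place of $J^{k_i}$. It holds on the whole upper half-plane by analytic continuation. Now let $\tau\to x$, using Lemma \ref{limit} and the sign of $cx+d$. The factor $(\pm1)^{\dim N}$ produces our branch of $J^{k_i}$.
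\end{proof}

For an admissible pair of rank $r$ and weight $k$, define the polynomial
\[
\theta^*[\varphi,\psi]:=\sum_{l\ge0}\frac{X^l}{l!}\,\theta\big[(\pi i\nu^2)^l\varphi,\psi\big].
\]
Proposition \ref{law}, Lemma \ref{Rphi}(1), and induction on $r$ give
\begin{equation}\label{star}
\theta^*[\varphi,\psi]\circ\gamma\equiv J^k\theta^*[\varphi,\psi^\gamma]\pmod{\cQ^{r-1}[X]}\qquad(c>0).
\end{equation}
Also, $\theta^*$ is periodic. By \eqref{weil1}, $\theta[\varphi,\psi]$ is thus a quantum quasimodular form of depth $r$ and weight $k$ for some $\Gamma(M)$, which closes the induction. It is quantum modular if $k\le\frac r2+1$.

\section{Decomposing the false theta function}

Put $s(y):=\frac{\sin(\pi y/p)}{\sin(\pi y)}$. This even function has no zeros. Its poles are simple and lie at the integers not divisible by $p$. Let $V_\Q$ be spanned by $\sqrt p\,\Phi$, and define
\[
\mathsf R(\xi):=\prod_{\alpha\in\Phi^+}s((\alpha,\xi)),\qquad R_\g(\xi):=\mathsf R(\sqrt p\,\xi).
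\]
The function $R_\g$ is admissible. Let $f_j$ be the formal sum of the pairs of weight $\frac r2+j$ in its top data, and put $F_j:=\theta[f_j]$ and $F_j^*:=\theta^*[f_j]$.

\begin{proposition}\label{dec}
We have $F=F_0+\dots+F_m$. If $\g=\fsl_n$ with $n$ odd and $p=2$, then $F_j=0$ for odd $j$.
\end{proposition}

\begin{proof}
Let $K$ be Kostant's partition function. His multiplicity formula, and the anti-invariance of the inner sum of \eqref{F} in $\lambda+\rho$, give
\[
F=\sum_{\mu\in\rho+Q}\sum_{w\in W}\det(w)K(\mu-\rho)\,q^{\frac p2\left|\mu-\frac{w\rho}p\right|^2}.
\]
By Weyl's denominator formula this equals $\sum c_v(\bn)q^{\bn^2/2}$, for $R_\g$ and dominant $v$. Since $R_\g$ is $W$-invariant, $F=\Theta_{R_\g}$.

We use the following theorem \cite{DM,SV}. If $\mathfrak c$ is an open chamber cut out by the hyperplanes spanned by roots, then $K$ agrees with a quasi-polynomial on $Q\cap(\mathfrak c-Z)$, where $Z:=\sum_{\alpha>0}[0,1]\alpha$. Now $\rho-\frac{w\rho}p=\sum_{\alpha>0}(\frac12\pm\frac1{2p})\alpha$ is an interior point of $Z$. Hence, for generic $o$, $c_v$ is a quasi-polynomial on $\{\bn:\bn+0o\in\mathfrak c\}$. So is $\sum\psi_i(\bn)[\varphi_i]_{v,\bn+0o}(\bn)$, formed from the top data. By Lemma \ref{Rphi}(3) the two agree away from finitely many hyperplanes, and hence everywhere. This proves $F=\sum_jF_j$.

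To see that $F_j=0$ for $j>m$, we show that at most $m+r$ factors of $\mathsf R$ have a pole at any point $\lambda$. Let $\Psi:=\{\alpha:(\alpha,\lambda)\in\Z\}$, which we may assume has rank $r$. The number of $\alpha\in\Psi^+$ with $p\mid(\alpha,\lambda)$ is the order of vanishing at $\nu=0$ of
\[
\sum_{w\in W(\Psi)}\det(w)\,e\left(\tfrac1p(w\rho_\Psi,\lambda+\nu)\right).
\]
Let $\Psi_0:=\{\alpha\in\Psi:p\mid(\alpha,\rho_\Psi)\}$. The factor $e(\frac1p(w\rho_\Psi,\lambda))$ is constant on each coset $wW(\Psi_0)$. The sum over such a coset is therefore anti-invariant in $\nu$ under $W(w\Psi_0)$, and vanishes to order at least $|\Psi_0^+|$. So there are at most $|\Psi^+|-|\Psi_0^+|$ poles.

The number of roots of height $l\geq1$ is the number of exponents that are at least $l$ \cite[3.20]{Hu}. This proves the second equality in \eqref{m}. It also gives $|\Psi^+|-|\Psi_0^+|=\sum(\mu_i'-\lfloor\mu_i'/p\rfloor)$, with $\mu_i'$ the exponents of $\Psi$. In increasing order we have $\mu_i'\le\mu_i$. Otherwise the first $i$ basic invariants of $W$ would be polynomials in $i-1$ basic invariants of $W(\Psi)$. Since $\mu-\lfloor\mu/p\rfloor$ is non-decreasing on $\Z$, the bound follows.

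In type $A$ the top data are supported on the points $\lambda\in P=\Z^n/\Z(1,\dots,1)$. Let $p=2$, so that $s(y)=\frac1{2\cos(\pi y/2)}$. If $\lambda$ has $A$ odd coordinates, then $\mathsf R(\lambda+\nu)$ has parity $(-1)^{A(n-A)}$ in $\nu$. Only $j\equiv A(n-A)-r\pmod2$ occur at $\lambda$, and for odd $n$ these are even.
\end{proof}

\section{Obstructions to lowering the depth}

\subsection{Separating weights}
The next lemma uses the shortest relation argument familiar from difference Galois theory.

\begin{lemma}\label{indep}
Let $\Gamma$ have finite index and $D\ge0$. Let $E_{k,\chi}\subset\mathcal F[X]/\cQ^{D-1}[X]$ be the complex vector space of classes satisfying \eqref{cov}. Then the map
\[
\cO[X]\otimes_\C\bigoplus_{k,\chi}E_{k,\chi}\longrightarrow\mathcal F[X]/\cQ^{D-1}[X]
\]
is injective.
\end{lemma}

\begin{proof}
(i) \emph{If $g\in\cO$ and $J^{-2}g\circ\gamma=g+C\frac cJ$ for all $\gamma\in\Gamma$, then $g=0$ and $C=0$.} Choose $\gamma$ such that $g$ is analytic at $\gamma\infty$. Then $g(x)\to0$ as $x\to\infty$, and $g$ is periodic.

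(ii) \emph{Every nonzero $\Gamma$-stable ideal of $\cO[X]$ contains $1$.} A nonzero ideal of $\cO$ contains the indicator function of an open interval. Finitely many $\Gamma$-translates of this interval cover $\mathbb P^1(\R)$, so the claim holds for $\cO$. Apply this to the leading coefficients of the elements of least degree $l$ in the given ideal. We obtain a monic element $G=X^l+gX^{l-1}+\cdots$. By minimality $G\circ\gamma=J^{2l}G$. If $l>0$, then $g$ satisfies (i) with $C=l$, which is impossible.

(iii) \emph{If $0\ne G\in\cO[X]$ and $G\circ\gamma=\chi(\gamma)J^kG$ on $\Gamma$, then $G$ is constant.} By (ii), $G$ is a unit, so $G\in\cO$. By (i) applied to $G'/G$, we have $k=0$ and $G$ is locally constant. Its jumps form a finite $\Gamma$-stable subset of $\mathbb P^1(\R)$, so there are none.

Now choose bases of the $E_{k,\chi}$, and suppose that $\sum G_iv_i=0$ is a shortest nontrivial relation among basis vectors. The possible coefficients of $v_1$ in relations among these $v_i$ form a $\Gamma$-stable ideal. So we may assume $G_1=1$. Applying $\gamma$ and using minimality, we see that each $G_i$ satisfies the hypothesis of (iii). Hence the $G_i$ are constant and the $v_i$ lie in a single $E_{k,\chi}$, a contradiction.
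\end{proof}

Suppose that $F\equiv\sum_kG_k\pmod{\cQ^{r-1}}$, where $G_k$ is a sum of quantum quasimodular forms of depth $r$ and weight $k$. Pass to a common group, expand both sides by \eqref{taylor}, and apply Lemma \ref{indep}. The coefficients of $X^0$ in the tensor product give
\begin{equation}\label{unique}
G_k^*\equiv F^*_{k-\frac r2}\pmod{\cQ^{r-1}[X]},
\end{equation}
where $F_j^*:=0$ unless $j\in\{0,\dots,m\}$. This is the uniqueness statement in Theorem \ref{T2}. The same argument shows that $j\in\cJ$ if and only if $F_j^*\notin\cQ^{r-1}[X]$. The $F_j$ with $j\notin\cJ$ may be added to any other summand.

\subsection{Iterated residues}
For $R\in\cR(V)$, $\eta\in\R_{>0}^r$, and $\kappa\in\Z_{\ge0}^r$, define
\[
\Lambda_{\eta,\kappa}(R):=\sum_{(\be_1,\dots,\be_r)}\Res_{u_r=0}\cdots\Res_{u_1=0}\ u_1^{\kappa_1}\cdots u_r^{\kappa_r}\,R\left(\sum_i(\eta_i+u_i)\be_i\right).
\]
The sum is over all orthonormal frames of $V$, and the residue in $u_1$ is taken first. A frame can contribute only if each $N_i:=\operatorname{span}(\be_1,\dots,\be_i)$ is spanned by normals of polar hyperplanes through $\sum\eta_i\be_i$. So the sum is finite. It depends only on the top data of $R$ of weight $\frac r2+|\kappa|$. For a pair we put $\Lambda_{\eta,\kappa}(\varphi,\psi):=\Lambda_{\eta,\kappa}(R[\varphi,\psi])$.

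\begin{proposition}\label{symbol}
Let $f$ be a finite formal linear combination of admissible pairs of rank $r$ and weight $k$, possibly on different spaces. If $\theta^*[f]\in\cQ^{r-1}[X]$, then $\Lambda_{\eta,\kappa}(f)=0$ for all $\eta$ and $\kappa$.
\end{proposition}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. Write $\eta=(\eta',\eta_r)$, $\kappa=(\kappa',\kappa_r)$, $\Lambda':=\Lambda_{\eta',\kappa'}$, and $k':=\frac{r-1}2+|\kappa'|$.

\emph{Step 1: reduction to one variable.} Apply Proposition \ref{law} to each coefficient of $\theta^*[f]$, and keep the terms with $\dim N\ge r-1$. For $\gamma\in\Gamma(M)$ with $c>0$ we obtain
\begin{equation}\label{sub}
\theta^*[f]\circ\gamma-\epsilon^rJ^k\theta^*[f]\equiv\sum_{l,i}\frac{(X\circ\gamma)^l}{l!}\big(\theta[A_{l,i}]\circ\gamma\big)H^\gamma_{B_{l,i}}\pmod{\cQ^{r-2}[X]}.
\end{equation}
Here the $A_{l,i}$ are finitely many admissible pairs of rank $r-1$, and the $B_{l,i}$ are functions on lines. Neither depends on $\gamma$. Identify each line isometrically with $\R$ and put $B:=\sum_i\Lambda'(A_{0,i})B_{0,i}$. Sorting frames by $N_{r-1}$ and using \eqref{data}, we find that
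\begin{equation}\label{rec}
\Lambda_{\eta,\kappa}(f)=\Res_{u=\eta_r}(u-\eta_r)^{\kappa_r}\big(B(u)+B(-u)\big).
\end{equation}
So it suffices to show that the even part of $B$ has no poles.

\emph{Step 2: a coboundary equation.} Use Lemma \ref{indep} with $D=r-1$. By the hypothesis and \eqref{taylor}, all terms of \eqref{sub} lie in the image of the map in that lemma, once $\Gamma\subset\Gamma(M)$ is small enough. The classes $\theta^*[A]$ of rank $r-1$ and weight $k'$ that occur lie in a single space $E_{k',\chi}$. By induction, $\theta^*[A]\mapsto\Lambda'(A)$ is a well-defined linear form on their span. Extend it to $E_{k',\chi}$, let it vanish on the other summands, and extend $\cO[X]$-linearly. The resulting map $\Pi$ satisfies
\[
\Pi(G\circ\gamma)=\epsilon^{r-1}J^{k'}\,\Pi(G)\circ\gamma,\qquad\Pi(\theta[A])\in\Lambda'(A)+X\C[X],
\]
the second by \eqref{taylor}. Write $\Pi(\theta^*[f])=\sum h_lX^l$. The functions $h_l\in\cO$ are periodic, because $\theta^*[f]$ and the $\theta^*[A]$ are. Apply $\Pi$ to \eqref{sub} and substitute $X=\frac cJ$, which makes $X\circ\gamma$ vanish. This gives
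\begin{equation}\label{cob}
h_0(\gamma x)-\epsilon J^{k-k'}\sum_lh_l(x)\left(\frac cJ\right)^l=\sum_i\Lambda'(A_{0,i})H^\gamma_{B_{0,i}}(x).
\end{equation}

\emph{Step 3: the poles.} Fix $\gamma\in\Gamma$ with $c>0$ such that $h_0$ is analytic at $\frac ac$, and let $x\to+\infty$. Let $\sum b_lu^l$ be the Laurent expansion at $0$ of $\widetilde B:=\sum_i\Lambda'(A_{0,i})(B_{0,i})_{a/c}$. By Watson's lemma, the right-hand side of \eqref{cob} has an asymptotic expansion in powers of $t^{1/2}$, where $t=\frac i{cJ}$. For integers $l\geq0$, the coefficient of $t^l$ is $b_{2l}\Gamma(l+\frac12)\pi^{-l-1/2}$.

Letting $x\to\infty$ along arithmetic progressions, we see in turn that the periodic functions $h_0,h_1,\dots$ are constant. So the expansion converges, and hence $\sum_{l\ge0}b_{2l}u^{2l}$ is entire. Thus the even part of $\widetilde B$ has no poles away from $0$.

Write the coefficient of $(u+y)^{-\kappa_r-1}$ in the principal part of $B$ at $-y$ as $\widehat\psi(y)$, where $\psi$ is a finite sum of periodic functions on lattices in $\R$. The corresponding coefficient of $\widetilde B$ is $\widehat{\psi_{a/c}}(y)$. By \eqref{weil1}, this is $\psi(cy)$ times an even function without zeros. Hence $\psi(n)-(-1)^{\kappa_r}\psi(-n)=0$ for $n\ne0$. The measure with these masses is supported at $0$ and has a discrete Fourier transform, so it is zero. Therefore $\widehat\psi(y)-(-1)^{\kappa_r}\widehat\psi(-y)=0$ for all $y$, and \eqref{rec} vanishes.
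\end{proof}

In particular, $j\in\cJ$ as soon as $\Lambda_{\eta,\kappa}(R_\g)\ne0$ for some $\eta$ and some $\kappa$ with $|\kappa|=j$.

\section{The weights and the proof of Theorem \ref{T2}}

Rescaling by $\sqrt p$ does not affect non-vanishing, so we work with $\mathsf R$. This function is invariant under $\operatorname{Aut}(\Phi)$.

\subsection{Rigid flags}
Let $\lambda\in P$, and let $N_1\subset\dots\subset N_r$ be a flag of subspaces spanned by roots. Assume that $\lambda$ has a nonzero component in each $N_i\cap N_{i-1}^\perp$. Then there is a unique adapted frame with $\lambda=\sum\eta_i\be_i$ and all $\eta_i>0$. Put
\[
g_i(u):=\prod_{\alpha\in\Phi^+\cap N_i\setminus N_{i-1}}s\big((\alpha,\lambda)+(\alpha,\be_i)u\big).
\]
Let $d_i$ be the order of the pole of $g_i$ at $0$; in all our examples $d_i\ge1$. Take $\kappa_i=d_i-1$ for $i<r$. Each of the first $r-1$ residues then extracts the leading coefficient of $g_i$ and sets $u_i=0$ in the remaining factors. So the frame contributes a nonzero multiple of the coefficient of $u^{-\kappa_r-1}$ in $g_r$.

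The difficulty is that other frames might cancel this contribution. We call $\lambda$, with its flag, \emph{rigid} if every frame that contributes to these $\Lambda_{\eta,\kappa}(\mathsf R)$ has the same functions $g_1,\dots,g_r$. Put $j_0:=\sum_{i<r}(d_i-1)$. For rigid $\lambda$ we then have
\begin{equation}\label{detect}
\text{the coefficient of }u^{-\kappa_r-1}\text{ in }g_r\text{ is nonzero}\ \Longrightarrow\ \Lambda_{\eta,\kappa}(\mathsf R)\neq0\ \Longrightarrow\ j_0+\kappa_r\in\cJ .
\end{equation}

For odd $l$ let $\zeta_l(y):=\sum_{0\ne z\equiv y\ (p)}z^{-l}$, summed symmetrically. This function of $y\in\Z$ is odd and $p$-periodic. Pairing terms shows that it is positive for $0<y<\frac p2$.

\begin{lemma}\label{mom}
Let $g(u)=\prod_is(y_i+c_iu)$, with $y_i\in\Z$ and $c_i>0$, have a pole of order $d$ at $0$. Then all even Taylor coefficients of $u^dg(u)$ are nonzero. If $\sum_ic_i^l\zeta_l(y_i)$ has the same strict sign for all odd $l$, then so are the odd ones.
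\end{lemma}

\begin{proof}
By the product formula for the sine, $u^dg(u)$ is a nonzero constant times
\[
\prod_i\ \prod_{z\ne0,\ p\nmid y_i+z}\left(1-\frac{c_iu}z\right)^{-1},
\]
taken symmetrically. This is the moment generating function of a sum of multiples of independent exponential random variables, and even moments are positive. In its logarithm, the coefficient of $u^l/l$ is positive for even $l$ and equals $\sum c_i^l\zeta_l(y_i)$ for odd $l$. This gives the second claim.
\end{proof}

The following consequence is used repeatedly.
\begin{enumerate}
\item[$(*)$] If two rigid points have the same $j_0$ and last pole orders $d$ and $d-1$, then $\cJ$ contains all integers in $[j_0,j_0+d-1]$.
\end{enumerate}

\subsection{Type $A$}
Let $\g=\fsl_n$ and $\lambda=(\lambda_1,\dots,\lambda_n)\in\Z^n$. Let $N_i$ be spanned by the roots in the first $i+1$ coordinates, and let $\overline\lambda_i$ be the mean of $\lambda_1,\dots,\lambda_i$. Then
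\[
\eta_i^2=\frac i{i+1}\left(\lambda_{i+1}-\overline\lambda_i\right)^2,\qquad d_i=\#\{l\le i:\lambda_l\not\equiv\lambda_{i+1}\ (\mathrm{mod}\ p)\}.
\]
Up to a real rescaling of $u$, we have $g_i(u)=\prod_{l\le i}s(\lambda_{i+1}-\lambda_l+u)$.

\begin{lemma}\label{rigid}
The point $\lambda$ is rigid if the following hold.
\begin{enumerate}
\item[(a)] For $3\le i\le r$, either $2\overline\lambda_i\notin\Z$ or the multiset $\{\lambda_1,\dots,\lambda_i\}$ is symmetric about $\overline\lambda_i$.
\item[(b)] For $2\le i<r$, either $\sqrt2\eta_i\notin\Z$ or $d_i\ge2$.
\end{enumerate}
Suppose that the first alternatives always hold. Then every frame whose flag is spanned by roots and for which $\sum\eta_i\be_i\in P$ is an image of the given frame under $\pm S_n$.
\end{lemma}

\begin{proof}
Take a contributing frame. Suppose inductively that its subspace of dimension $i-1$ has type $A_{i-1}$, and that the corresponding $i$ coordinates of $\sum\eta_l\be_l$ are $\lambda_1,\dots,\lambda_i$, up to order, translation, and a global sign. Its next subspace has type $A_{i-1}\times A_1$ or $A_i$.

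In the first case the new factor is $s(\sqrt2(\eta_i+u))$. It has at most a simple pole, and none unless $\sqrt2\eta_i\in\Z$. So (b) excludes this case.

In the second case the new coordinate is $\lambda_{i+1}$ or $2\overline\lambda_i-\lambda_{i+1}$, and it must be an integer. By (a), the second value is either impossible or leads to the mirror image of the same multiset, with the same function $g_i$. For $i\le2$ this mirror symmetry is induced by an element of $\pm S_n$ fixing $\be_1,\dots,\be_{i-1}$. This gives the last claim as well.
\end{proof}

We call $\lambda$ \emph{strictly rigid} if the first alternatives always hold. For example, $(1,0,\dots,0,y)$ is strictly rigid for all $y\in\Z$ and all $n\geq3$.

\begin{proof}[Proof of Theorem \ref{T2}(2)]
For $n=2$ use $\lambda=(1,0)$. Now let $n\ge3$. By Proposition \ref{dec}, we only need to show that the stated $j$ belong to $\cJ$.

\emph{The case $p\ge3$.} For $2\le\sigma\le r$ consider the sequence of length $r$
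\[
\lambda^{(\sigma)}:=(1,\underbrace{0,\dots,0}_{r-\sigma+1},-1,2,-2,3,\dots).
\]
It consists of $\sigma$ consecutive integers and $r-\sigma$ additional zeros. Append any integer $y$ different from its mean. The resulting point is rigid:
\begin{itemize}
\item An initial segment is symmetric if it ends with a negative entry or contains only one zero. Any other initial segment of length $i\ge3$ has $0<2\overline\lambda_i<1$. This gives (a).
\item For $i\geq2$, adding a zero gives $\sqrt2\eta_i<1$, and adding a nonzero entry gives $d_i\ge2$. This gives (b).
\end{itemize}

Let $n_y$ be the number of entries of $\lambda^{(\sigma)}$ that are congruent to $y$ modulo $p$. Then $d_r=r-n_y$, and $j_0(\sigma)+r-1$ is the number of incongruent pairs in $\lambda^{(\sigma)}$. Put $d(\sigma):=\max_y(r-n_y)$ and
\[
I_\sigma:=[\,j_0(\sigma),\ j_0(\sigma)+d(\sigma)-1\,]\cap\Z .
\]
We claim that $I_\sigma\subset\cJ$ unless all $n_y$ are equal. We have $n_0\ge\lfloor\sigma/p\rfloor$, and the other $n_y$ lie in $\{\lfloor\sigma/p\rfloor,\lceil\sigma/p\rceil\}$. So either $(*)$ applies, or the $n_y$ with $p\nmid y$ are all equal and $n_0>n_1$. In the latter case take $y=1$. Since $\zeta_l$ sums to zero over a period, the sum in Lemma \ref{mom} is $(n_0-n_1)\zeta_l(1)>0$. This proves the claim.

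We have $j_0(2)=0$. To pass from $\sigma$ to $\sigma+1$ we append an entry, which creates at most $d(\sigma)$ incongruent pairs, and delete a zero, which destroys at least one. Hence $j_0(\sigma+1)\le\max I_\sigma$, so the intervals leave no gaps. Finally, $\max I_\sigma=m$ if one further entry makes all class sizes differ by at most one. This happens for $\sigma=r$. If some $\lambda^{(\sigma)}$ has all $n_y$ equal, then the first such $\sigma$ exceeds $2$, and it already happens for $\sigma-1$. Thus $\cJ=\{0,\dots,m\}$.

\emph{The case $p=2$.} Take $\lambda=(1,0,\dots,0,1,-1,1,-1,\dots)$ with $B\ge1$ zeros and $A=n-B$ odd entries, where $B\ne2$ unless $n\le4$. All partial sums are $1$ or $2$, so $2\overline\lambda_i\notin\Z$ for $3\le i\le r$. We have $2\eta_i^2=\frac{2z^2}{i(i+1)}$ with $z\in\{1,i-1,i+2\}$, and this is not an integer for $i\ge2$. So $\lambda$ is strictly rigid, and for every $\kappa$ the sum $\Lambda_{\eta,\kappa}(\mathsf R)$ is a positive multiple of one iterated residue.

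The first $B$ poles are simple. After taking their residues we are left with a nonzero multiple of
\[
\prod_{l=1}^{A-1}s(1+z_l)^Bs(z_l)\prod_{l<l'}s(z_l-z_{l'}),
\]
where the $z_l$ arise from $u_{B+1},\dots,u_r$ by a linear substitution that preserves the flag. As in Lemma \ref{mom}, multiplying by $\prod z_l^B$ gives a nonzero multiple of the moment generating function of a random vector. So every Taylor coefficient with all exponents even is nonzero. Hence $\Lambda_{\eta,\kappa}(\mathsf R)\neq0$ for some $\kappa$ with $|\kappa|=j$, whenever
\begin{equation}\label{p2}
j=(A-1)(B-1)-2l,\qquad0\le l\le(A-1)\left\lfloor\tfrac{B-1}2\right\rfloor .
\end{equation}

For odd $B$, these are all even $j$ in $[0,(A-1)(B-1)]$. If $n$ is odd, choose the odd element $B$ of $\{\frac{n\pm1}2\}$; then $(A-1)(B-1)=m$.

If $n$ is even, the choices $B=\frac n2$ and $B=\frac n2+1$ give $(A-1)(B-1)=m$ and $m-1$. The odd choice of $B$ yields all even $j\le m$. The even choice yields all odd $j$ in $[A-1,m]$. Since $A-1\le n-3$, the remaining odd $j$ come from $B=n-2$.
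\end{proof}

\subsection{Types $D$ and $E$}
For a contributing frame, the Dynkin diagram of $\Phi_i:=\Phi\cap N_i$ arises from that of $\Phi_{i-1}$ by adding one node. The vector $\eta_i\be_i$ is rational, so $\eta_i^2\equiv\det\Phi_i/\det\Phi_{i-1}$ modulo rational squares. Thus $\eta$ determines the square class of every $\det\Phi_i$.

\begin{proof}[Proof of Theorem \ref{T2}(1)]
Type $A$ is settled. Otherwise take $\lambda=\rho$ and a chain of standard parabolic subsystems
\[
A_1\subset A_2\subset A_3\subset D_4\subset D_5\subset\cdots,
\]
which ends at $\Phi$ and continues with $D_6,D_7,\dots$ in type $D$ and with $E_6,E_7,E_8$ in type $E$. The one-node extensions available inside $\Phi$ have the following determinants.
\[
\begin{array}{c|cccccc}
\Phi_{i-1}&A_1&A_2&A_3&D_4\text{, or }D_{i-1}\text{ in type }D&D_5\text{ in type }E&E_6\\\hline
\det\Phi_i&4,\,3&6,\,4&8,\,5,\,4&8,\,4&8,\,4,\,3&6,\,2
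\end{array}
\]
In each column they are distinct modulo squares. So every contributing frame has the same sequence of types.

Suppose that the projection of $\sum\eta_l\be_l$ to $N_{i-1}$ is a Weyl vector of $\Phi_{i-1}$. The pair $\Phi_{i-1}\subset\Phi_i$, with this vector, is isomorphic to the standard one, and only the sign of $\be_i$ remains free. If $w_0$ is the longest element of $W(\Phi_{i-1})$, then $-w_0$ is an automorphism of $\Phi_i$ that fixes the Weyl vector and reverses $\be_i$. So the projection to $N_i$ is again a Weyl vector, and $g_i$ is the standard function. Thus $\rho$ is rigid. Since $\sum d_i=m+r$, \eqref{detect} gives $m\in\cJ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(3)]
Let $p\ge h$, so that $m=|\Phi^+|-r$. We cover $[0,m]$ by three ranges.

\emph{The upper range.} Keep the chain above, and let $\omega$ be the fundamental weight of the last node. The same argument shows that $\rho-\omega$ is rigid. At $\rho$ every factor of $g_r$ has a pole, and at $\rho-\omega$ all but one do. By $(*)$, $\cJ$ contains all $j$ with $|\Phi_{r-1}^+|-r+1\le j\le m$. For $D_4,E_6,E_7,E_8$ the lower end is $3,15,30,56$.

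\emph{The middle range for $D_r$, $r\ge5$.} Use the standard coordinates, with $N_i$ spanned by the first $i$ of them for $i\ge3$. For $4\le\sigma\le r-1$ take
\[
\lambda=(0,1,\dots,\sigma-1,p,\dots,p,y),\qquad y\in\{\sigma,\sigma-1\}.
\]
The projection to $N_4$ is a Weyl vector. For $i\ge6$, every automorphism of $D_{i-1}$ extends to $D_i$, and for $i\ge5$ the reflection in $\be_i$ is an automorphism of $D_i$. So the argument above shows that $\lambda$ is rigid. The last pole orders are $2r-2$ and $2r-3$. We have $j_0=5r-17$ for $\sigma=4$, and $j_0$ grows by at most $2r-4$ from one $\sigma$ to the next. The value $\sigma=r-1$ gives the upper range. By $(*)$, $\cJ$ contains all $j$ in $[5r-17,m]$.

\emph{The lower range.} For $\Phi=D_r,E_6,E_7,E_8$, delete a simple root $\beta$ so as to leave
\[
\Psi=A_{r-1},\quad A_4\times A_1,\quad A_6,\quad A_6\times A_1,
\]
respectively. Let $\lambda$ be the sum of the fundamental weights of $\beta$, of an end node of the large component of $\Psi$, and of the $A_1$-node if there is one. Take the chain $A_1\subset A_2\subset\cdots$ that starts at this end node, then add the $A_1$-node, and then $\beta$. Here $j_0=0$.

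We check rigidity. Along the large component $\eta_i^2=\frac1{i(i+1)}$, so the projection to $N_i$ has squared length $\frac i{i+1}<1$.
\begin{itemize}
\item The extension $A_{i-1}\times A_1$ is excluded since $\sqrt2\eta_i<1$.
\item The extension $D_i$, $i\ge4$, is excluded because the projection would be a nonzero weight of $D_i$, of length at least $1$.
\item The extension $E_6$ of $A_5$, and all alternatives at the $A_1$-step, are excluded by their square classes.
\end{itemize}
The steps $A_{i-1}\subset A_i$ are as in Lemma \ref{rigid}. A parabolic subsystem of type $\Psi$ is unique up to $\operatorname{Aut}(\Phi)$. So, up to $\operatorname{Aut}(\Phi)$, the point $\sum\eta_i\be_i$ is $\lambda$ or its mirror image in $N_{r-1}$.

Let $u_0$ be the value of $\beta$ at the projection of $\lambda$ to $N_{r-1}$. A root containing $\beta$ with coefficient $l\geq1$ takes a value in $2lu_0+\Z$ at the mirror image. In type $D$ we have $l=1$ and $u_0\in\pm\frac2r+\Z$. In type $E$ we have $l\le4$, and the denominator of $u_0$ is divisible by $5$ or $7$. So the mirror image carries no pole, except for $D_4$, where the reflection is an automorphism. Thus $\lambda$ is rigid.

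The value of the highest root at $\lambda$ is at most $2,5,4,9$ in the four cases, which is less than $\frac h2$. Hence $0<(\alpha,\lambda)<\frac p2$ for all $\alpha\in\Phi^+\setminus\Psi$. By Lemma \ref{mom}, $\cJ$ contains all $j$ with $0\le j<|\Phi^+\setminus\Psi|$. This bound is $\binom r2,25,42,98$, respectively. Since $\binom r2\ge5r-17$, the three ranges cover $[0,m]$.
\end{proof}

\subsection{Quasimodularity is unavoidable}

\begin{proof}[Proof of Theorem \ref{T2}(4)]
In the listed cases $m\le1$, so every $F_j$ is quantum modular.

Conversely, let $F$ be a sum of quantum modular forms of depth $r$. By \eqref{unique}, $\partial_XF_j^*=\theta^*[\pi i\nu^2f_j]$ lies in $\cQ^{r-1}[X]$ for all $j$. With $\delta_i$ the $i$-th unit vector, Proposition \ref{symbol} gives
\begin{equation}\label{harm}
\sum_{i=1}^r\Lambda_{\eta,\kappa+2\delta_i}(\mathsf R)=0\qquad\text{for all }\eta,\kappa .
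\end{equation}

Outside the listed cases there is a rigid point with $d_r\ge3$. In type $A$ take $(1,0,\dots,0,-1)$, for which $d_r=r$ if $p\ge3$ and $d_r=r-1$ if $p=2$. In types $D$ and $E$ take $\rho$. The roots outside $\Phi_{r-1}$ have all heights $1,\dots,5$, and at least three of these are not divisible by $p$.

For these points our description of the contributing frames did not depend on $\kappa$. Take $\kappa=(d_1-1,\dots,d_{r-1}-1,d_r-3)$. The terms of \eqref{harm} with $i<r$ vanish, because the $i$-th residue is that of a holomorphic function. The term $i=r$ is nonzero by \eqref{detect}. This is a contradiction.
\end{proof}

\section{The largest group and the proofs of Theorems \ref{T1} and \ref{T3}}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $\Gamma'$ be the group of all $\gamma\in\SL_2(\Z)$ for which every $F_j^*$ satisfies \eqref{cov}, with $D=r$ and some constant $\chi_j(\gamma)$. By \eqref{unique}, we must show that $\Gamma'=\Gamma_{n,p}$.

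\emph{Reduction.} The top data of $R_\g$ live on $L^*$, where $L:=\sqrt p\,Q$. By the denominator formula, their functions $\psi$ may be taken to be supported on the cosets $\sqrt p(\rho-\frac{w\rho}p+Q)$. On these cosets $\frac{\bn^2}2$ is constant modulo $1$. So $\Gamma'$ contains $\pm T$, where $T:=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. The set $\Gamma_{n,p}$ is also stable under multiplication by $\pm T$ on either side. We may therefore assume that $c>0$, $\gcd(a,M)=1$, and $M\mid b$, where $M$ is a sufficiently divisible multiple of $2np$.

By \eqref{star} and Proposition \ref{symbol}, $\gamma\in\Gamma'$ implies
\begin{equation}\label{eig}
\Lambda_{\eta,\kappa}(f_j^\gamma)=\chi_j(\gamma)\Lambda_{\eta,\kappa}(f_j).
\end{equation}
For $j\in\cJ$ we have $|\chi_j(\gamma)|=1$, since a power of $\gamma$ lies in $\Gamma(M)$. By \eqref{weil2}, passing from $f_j$ to $f_j^\gamma$ replaces the germ $\mathsf R(\lambda+\nu)$ at $\lambda\in P$ by
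\[
\epsilon'e\left(-\tfrac{ac\lambda^2}{2p}\right)\mathsf R(a\lambda+\nu).
\]
Apply \eqref{eig} with $\kappa=0$ at the strictly rigid point $(1,0,\dots,0)$. Absolute values give $|\sin\frac{\pi a}p|^r=\sin^r\frac\pi p$. So $a=\pm1+\ell p$ is necessary, and we assume it from now on.

Put
\[
\cN(\lambda):=\frac{n\lambda^2}2=\frac12\left(n\sum\lambda_i^2-\Big(\sum\lambda_i\Big)^2\right),\qquad z:=(p-1)\ell-\frac{ac}{np}.
\]
We have $s(y+p)=(-1)^{p-1}s(y)$ and $e((\rho,\lambda))=e(\cN(\lambda))$. The new germ is therefore $\epsilon'e(z\cN(\lambda))\mathsf R(\lambda\pm\nu)$. This has two consequences.
\begin{enumerate}
\item[(S)] If, for each $j$, $e(z\cN(\lambda))$ is constant on the points that carry top data of weight $\frac r2+j$, then $\gamma\in\Gamma'$.
\item[(N)] If $\gamma\in\Gamma'$, then, for each $j$, $e(z\cN(\lambda))$ is constant on the points \emph{detected in degree $j$}. These are the points whose $\eta$ has $\Lambda_{\eta,\kappa}(\mathsf R)\ne0$ for some $|\kappa|=j$.
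\end{enumerate}
For (N), note that $\cN(\lambda)$ depends only on $\eta$.

The values of $\cN$ lie in $\Z$ for odd $n$ and in $\frac12\Z$ for even $n$. In the non-exceptional cases, $\gamma\in\Gamma_{n,p}$ means $z\in\Z$ for odd $n$ and $z\in2\Z$ for even $n$. This is sufficient by (S). It remains to prove necessity and to treat the exceptions.

\emph{The case $p\ge3$, $(n,p)\ne(3,3)$.} Consider $(1,0,\dots,0,y)$ for $y=0,1,-1$, where $\cN=\frac{n-1}2,\,n-2,\,n$. For $y=0$ the last pole is simple. For $y=1$ and $y=-1$, the sums in Lemma \ref{mom} are
\[
(r-1)\zeta_l(1)>0\qquad\text{and}\qquad-(r-1)\zeta_l(1)-\zeta_l(2)<0 .
\]
So all three points are detected in degree $0$, and the last is detected in every degree up to $n-2$. By (N), $2z\in\Z$ and $\frac{n-3}2z\in\Z$. This suffices unless $n\equiv3\pmod4$. It also suffices in that case if $p$ is odd, since $z$ then has odd denominator.

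Now let $n\equiv3\pmod4$ and let $p\ge4$ be even. For $n=3$, the point $(2,0,0)$ has $\cN=4$ and is detected in degree $0$. For $n\ge7$, the point $(\lambda^{(3)},1)$ has $\cN=\frac{3n-1}2$, which is even. It is detected in degree $j_0(3)=n-3$, because $(r-2)\zeta_l(1)+\zeta_l(2)>0$. In both cases, comparison with the odd value $\cN=n$ gives $z\in\Z$.

\emph{The case $p=2$.} The points $(1,0,\dots,0,\pm1)$ are both detected in degree $n-3$. So $2z\in\Z$, that is $n\mid c$, is necessary.

For even $n$, $\cN(\lambda)$ modulo $2$ depends only on the parity of the number $A$ of odd coordinates. By the proof of Proposition \ref{dec}, this parity is determined by $j$. For $n=3$, $\cN$ is odd at every $\lambda\in P$ where $\mathsf R$ has a pole. In both cases (S) gives $\Gamma'=\Gamma_0(n)$.

For odd $n\ge5$, the points used in \eqref{p2} with $A=2$ and $A=4$ are detected in degree $0$. They have $\cN=n-2$ and $\cN=2n-2$. Hence $nz\in\Z$, and so $z\in\Z$.

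\emph{The case $n=p=3$.} At $\lambda\notin Q$ there are two polar lines, so only $j=0$ occurs, and $\cN\equiv1\pmod3$. At $\lambda\in Q\setminus3P$ there are three, and $\cN\equiv3\pmod9$. The linear term of the numerator of the germ vanishes there, since $\cot\frac\pi3+\cot\frac{2\pi}3=0$, so only $j=1$ occurs. By (S), $3z\in\Z$, that is $3\mid c$, is sufficient. The points $(1,0,0)$ and $(1,0,3)$ are detected in degree $0$ and have $\cN=1$ and $7$. Since $9z\in\Z$, the condition is also necessary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
For $\fsl_3$ we have $m=0$ if $p=2$ and $m=1$ otherwise. So the $F_j$ are quantum modular, and the claims follow from Theorems \ref{T2} and \ref{T3}.
\end{proof}

\section{Conclusion and further questions}

\begin{enumerate}
\item In types $D$ and $E$ with $p<h$, we have found the largest element of $\cJ$, but not the whole set. Gaps can occur even for $p>2$. Take $E_8$ and $p=3$, so that $m=76$. For $\lambda\in P\setminus3P$, the roots with $3\mid(\alpha,\lambda)$ form a system of type $A_8$, $E_6\times A_2$, $D_7$, or $E_7$. At a point outside $P$ at most $64$ positive roots take integer values. So only points of type $A_8$ have $83$ or more polar hyperplanes. At these points the linear term of the numerator is $W(A_8)$-invariant, hence zero. Thus $76\in\cJ$ but $75\notin\cJ$. Is there a uniform description of the gaps?

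\item We have not determined the largest group in types $D$ and $E$. There the top data can also live on points outside $P$.

\item If only quantum modular forms are admitted at every stage of Definition \ref{def}, then Theorem \ref{T2}(4) shows that the depth of $F$ usually exceeds the rank. What is its exact value?
\end{enumerate}

\end{document}
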